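\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pt}{\mathscr{P}_2}
\newcommand{\fc}{f_{\mathrm{cor}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\spt}{spt}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Uniqueness and non-uniqueness for the compressible SG equations]{Existence, generic uniqueness and non-uniqueness for the compressible semi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
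Bourne, Egan, Lavier and Pelloni obtained global weak solutions of the 3D compressible semi-geostrophic (SG) equations as limits of particle solutions, for compactly supported initial measures and $c$-convex fluid domains. They left the uniqueness of these solutions open. We extend their theorem to all compact domains of positive volume, all initial measures of finite energy, all adiabatic exponents $\gamma>1$ and general geopotentials. We show that particles never collide and that every weak solution conserves energy. On $c$-convex domains we prove that the weak solution is unique if the initial measure consists of finitely many atoms, and also for a dense $G_\delta$ set of initial measures. Uniqueness is false in general: we construct a compactly supported steady state, made of countably many atoms, from which a continuum of weak solutions emanates. The counterexample carries over to the 3D incompressible SG equations.
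\end{abstract}

\maketitle

\section{Introduction}

The compressible semi-geostrophic (SG) equations, analysed by Cullen and Maroofi \cite{CM}, describe a rotating atmosphere on the scales at which fronts form. In \emph{geostrophic variables} the unknown is a curve of probability measures $\alpha_t$, the \emph{potential vorticity}, and the system becomes
\begin{equation}\label{eq:PDE}
\partial_t\alpha_t+\nabla\cdot(\alpha_t\mathcal W[\alpha_t])=0 .
\end{equation}
The velocity $\mathcal W[\alpha_t]$ is recovered from $\alpha_t$ through an optimal transport problem whose source measure is itself unknown.

Bourne, Egan, Lavier and Pelloni \cite[Theorem 1.2]{BELP} proved that \eqref{eq:PDE} has a global weak solution for every compactly supported initial measure, provided that the fluid domain is $c$-convex. Their solution is the limit of a subsequence of particle solutions. They point out that uniqueness is unknown, and that their argument gives conservation of energy only for solutions obtained in this way. In this paper we remove the restrictions on the domain and on the support, and we settle both questions.

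\subsection{Summary of results}
The fluid occupies a compact set $\X\subset\R^3$ of positive volume, and the geostrophic domain is $\Y=\R^2\times[\delta,1/\delta]$. We write $x_h=(x_1,x_2)$. Given a geopotential $\phi$ and a Coriolis parameter $\fc>0$, set
\[
c(x,y)=\frac1{y_3}\Big(\frac{\fc^2}{2}|x_h-y_h|^2+\phi(x)\Big),\qquad
J=\fc\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
The \emph{geostrophic energy} of a probability measure $\alpha$ on $\Y$ is
\begin{equation}\label{eq:H}
H(\alpha)=\min_{\pi}\Big\{\int_{\X\times\Y}c\dd\pi+\kappa\int_\X\sigma^\gamma\dd x\Big\},
\end{equation}
where $\pi$ ranges over plans whose second marginal is $\alpha$ and whose first marginal has a density $\sigma$. It is finite exactly when $\alpha$ belongs to $\Pt(\Y)$, the set of probability measures with finite second moment. Let $\pi[\alpha]$ be the minimiser, and let $b[\alpha](y)$ be the conditional mean of $x$ given $y$ under $\pi[\alpha]$. The velocity in \eqref{eq:PDE} is
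\[
\mathcal W[\alpha](y)=J\big(y-b[\alpha](y)\big).
\]

Fix masses $m^1,\dots,m^N>0$ with sum $1$, and let $D^N$ be the set of $N$-tuples $z=(z^1,\dots,z^N)$ of distinct points of $\Y$. For the \emph{discrete} measure $\alpha^z=\sum_i m^i\delta_{z^i}$, the point $\bC^i(z)=b[\alpha^z](z^i)$ is the centroid of a Laguerre cell, and \eqref{eq:PDE} leads to the particle system
\begin{equation}\label{eq:ODE}
\dot z^i=J\big(z^i-\bC^i(z)\big),\qquad i=1,\dots,N .
\end{equation}
The first two theorems hold under the standing assumptions of Section \ref{sec:ass}, where $c$-convexity is also defined.

\begin{thm}[Discrete geostrophic solutions]\label{thm:discrete}
Let $\overline z\in D^N$.
\begin{enumerate}[(i)]
\item The system \eqref{eq:ODE} has a unique solution $z\in C^{1,1}_{\mathrm{loc}}([0,\infty);D^N)$ with $z(0)=\overline z$. In particular, the particles never collide. The curve $t\mapsto\alpha^{z(t)}$ is a weak solution of \eqref{eq:PDE}.
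\item If $\X$ is $c$-convex, then there is no other weak solution, discrete or not, with initial measure $\alpha^{\overline z}$.
\end{enumerate}
\end{thm}

\begin{thm}[Existence and generic uniqueness of weak geostrophic solutions]\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item Every $\overline\alpha\in\Pt(\Y)$ is the initial measure of a weak solution on $[0,\infty)$. More precisely, if $\alpha^n$ are solutions given by Theorem \ref{thm:discrete} and $W_2(\alpha^n_0,\overline\alpha)\to0$, then there is a weak solution $\alpha$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\sup_{t\in[0,\tau]}W_2(\alpha^n_t,\alpha_t)\to0\qquad\text{for every }\tau>0 .
\end{equation}
\item Every weak solution is locally Lipschitz in time with respect to $W_2$ and satisfies $H(\alpha_t)=H(\alpha_0)$ for all $t$. If $\alpha_0$ has compact support, then so has each $\alpha_t$.
\item Suppose that $\X$ is $c$-convex, and let $\Y'\subseteq\Y$ be nonempty and closed. The initial measures for which the weak solution is unique form a dense $G_\delta$ subset of the complete metric space $(\Pt(\Y'),W_2)$. For these measures \eqref{eq:conv} holds for the whole sequence.
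\end{enumerate}
\end{thm}

The main theorem of \cite{BELP} is the existence, Lipschitz continuity and approximation statement in the case where $\X$ is $c$-convex, $\overline\alpha$ has compact support, $\gamma\in(1,2)$ and $\phi(x)=gx_3$. Our third theorem shows that, even in that setting, ``dense $G_\delta$'' cannot be improved to ``all''. It also shows that Theorem \ref{thm:discrete}(ii) fails for countably many atoms.

\begin{thm}[Non-uniqueness of weak geostrophic solutions]\label{thm:non}
Let $\phi(x)=gx_3$, and let $g,\fc,\kappa>0$, $\gamma>1$ and $\delta\in(0,1)$ be arbitrary. There are a compact, connected, $c$-convex domain $\X$, equal to the closure of its interior, and a probability measure
\[
\overline\alpha=\sum_{k=0}^\infty m_k\delta_{(0,0,\theta_k)}
\]
with compact support in $\R^2\times(\delta,1/\delta)$, with the following properties. The constant curve $\overline\alpha$ is a weak solution. There is a second weak solution $\alpha$ with $\alpha_0=\overline\alpha$ and $\alpha_{t_n}\ne\overline\alpha$ along a sequence $t_n\downarrow0$. Both are limits, in the sense of \eqref{eq:conv}, of discrete solutions whose particles lie at distinct heights.

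Consequently the curves $t\mapsto\alpha_{(t-t')_+}$, $t'\ge0$, form a continuum of distinct, compactly supported, energy-conserving weak solutions with the same initial measure.
\end{thm}

The same construction gives non-uniqueness for the incompressible equations; see Corollary \ref{cor:inc}. We do not decide whether uniqueness holds for all absolutely continuous data, nor whether $c$-convexity is needed in Theorem \ref{thm:discrete}(ii).

\subsection{Background}
The SG approximation assumes hydrostatic balance and replaces the momentum of the fluid by its geostrophic value. Geostrophic variables were introduced by Hoskins \cite{Hoskins}. In the compressible model $y_3$ is the potential temperature, and $\sigma$ is the product of density and potential temperature. Discrete measures correspond to finitely many homogeneous air masses, and they underlie the geometric method of Cullen and Purser \cite{CP}.

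The steady state in Theorem \ref{thm:non} is a stack of ever smaller layers of air beneath the ridge of a roof. The small layers are unstable, with growth rates that tend to infinity. When a layer slides along the ridge it pushes the next larger one the opposite way, and the times taken by these steps are summable. A disturbance can therefore travel from infinitely small scales to a finite scale in finite time. This is the scenario proposed heuristically by Lorenz \cite{Lorenz} as a limit to atmospheric predictability.

\subsection{Previous results}
For the incompressible equations, global weak solutions were constructed by Benamou and Brenier \cite{BB}. Measure-valued data were treated by Loeper \cite{Loeper} and by Feldman and Tudorascu \cite{FT13,FT15}, and a proof by semi-discrete optimal transport was given in \cite{BEPW}. Global discrete solutions for arbitrary discrete data, without uniqueness, appear in \cite{FT13}. Uniqueness is known for H\"older continuous periodic solutions \cite{Loeper}, and weak--strong uniqueness is known under uniform convexity \cite{FT17}. The general problem is recorded as open in \cite{BEPW}. We know of no earlier counterexample for either system in geostrophic variables.

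For the compressible equations, existence was proved in \cite{CM} for compactly supported data in $L^r$, $r>1$, and general geopotentials, and in \cite{Faria} for $r=1$. Cullen, Gilbert and Pelloni \cite{CGP} gave another proof using the Hamiltonian theory of Ambrosio and Gangbo \cite{AG}. The closest work to ours is \cite{BELP}. There the centroid map is shown to be $C^1$ on $c$-convex domains, and rectangular domains are referred to a separate argument in Lavier's thesis. This gives $C^2$ solutions of \eqref{eq:ODE} for \emph{well-prepared} data, meaning that the particles lie at distinct heights. Theorem 1.1 of \cite{BELP} also contains a uniqueness statement. Its proof compares solutions of the form $\alpha^{z(t)}$ and does not address the possibility that an atom spreads out. Excluding this is the content of Theorem \ref{thm:discrete}(ii).

We take from \cite{BELP} the change of variables that makes the cost affine, the form of the dual problem, and the passage to the limit $N\to\infty$. In place of differentiating the centroid map we prove a stability estimate for Laguerre cells. For stability under changes of the masses, see Bansil and Kitagawa \cite{BK}. Our proof of energy conservation is a version of the semiconcavity argument of \cite{AG}. Comparing a concentrated measure with a particle at its barycentre is familiar from the theory of point vortices \cite{MP}, and the Baire category argument goes back to Orlicz \cite{Orlicz}. For other fluid equations, non-uniqueness has been derived from instability by Vishik \cite{Vishik}, and from a transfer between widely separated scales by Coiculescu and Palasek \cite{CoP}. We use none of their results.

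\subsection{Outline of the paper}
Section \ref{sec:prelim} defines weak solutions and proves conservation of energy. Section \ref{sec:dual} treats the dual problem and the stability of Laguerre cells. Theorems \ref{thm:discrete}, \ref{thm:main} and \ref{thm:non} are proved in Sections \ref{sec:discrete}, \ref{sec:exist} and \ref{sec:example}. Two technical proofs are deferred to the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notation}\label{sec:ass}
Our standing assumptions are as follows.
\begin{itemize}
\item $\fc,\kappa>0$, $\gamma>1$ and $\delta\in(0,1)$ are constants, and $\Y=\R^2\times[\delta,1/\delta]$.
\item $\X\subset\R^3$ is compact and has Lebesgue measure $|\X|>0$.
\item $\phi\in C^2(\R^3)$, and $\partial_3\phi$ vanishes nowhere.
\end{itemize}
The space $\Pt(\Y)$ carries the Wasserstein metric $W_2$. The letter $C$ denotes positive constants that may change from line to line. We write $A\asymp B$ if $A=\omega B$ with $\omega\in[1/C,C]$; here $A$ and $B$ may be negative. Define
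\[
Q(x)=\big(x_1,x_2,\fc^{-2}\phi(x)+\tfrac12|x_h|^2\big),\qquad a(y)=\fc^2/y_3,\qquad \hat y=a(y)(y_1,y_2,-1).
\]
Then $Q$ is a $C^2$ diffeomorphism onto its image, $y\mapsto\hat y$ is smooth and injective, $|\hat y|\ge\fc^2\delta$, and
\begin{equation}\label{eq:affine}
c(x,y)=\tfrac12a(y)|y_h|^2-Q(x)\cdot\hat y .
\end{equation}
We call $\X$ \emph{$c$-convex} if $Q(\X)$ is convex. For $\phi=gx_3$ this is the hypothesis of \cite{BELP}. Changing variables and using Fubini's theorem, we have
\begin{equation}\label{eq:slab}
\int_\X F\big(Q(x)\cdot e+w\big)\dd x\le\frac C{|e|}\int_\R F
\end{equation}
for all Borel functions $F\ge0$, all $e\in\R^3\setminus\{0\}$ and all $w\in\R$.

Finally, let $f(s)=\kappa s^\gamma$ for $s\ge0$, let $f^*(t)=\sup_{s\ge0}(st-f(s))$, and put
\[
G(t)=(f^*)'(t)=\big(t_+/(\kappa\gamma)\big)^{1/(\gamma-1)} .
\]
Thus $f(s)+f^*(t)\ge st$, with equality if and only if $s=G(t)$.

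\subsection{The compressible SG equations}

\begin{lemma}[Minimisers of the energy]\label{lem:min}
For $\alpha\in\Pt(\Y)$ the problem \eqref{eq:H} has a unique minimiser $\pi[\alpha]$. If $\alpha^n\to\alpha$ in $W_2$, then $\pi[\alpha^n]\to\pi[\alpha]$ narrowly.
\end{lemma}

\begin{proof}
Since $|c|\le C(1+|y|^2)$, the integral $\int c\dd\pi$ is continuous along narrowly convergent sequences of plans whose second marginals converge in $W_2$. The second term in \eqref{eq:H}, extended by $+\infty$ to measures without a density, is narrowly lower semicontinuous \cite[Proposition 7.7]{San}. So a minimiser exists, and its first marginal $\sigma$ is unique by strict convexity. By \eqref{eq:affine}, the image of a minimiser under $(x,y)\mapsto(Q(x),\hat y)$ is optimal for the quadratic cost. Since $Q_\#\sigma$ is absolutely continuous, this plan is unique by Brenier's theorem \cite[Theorem 1.22]{San}.

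Let $\alpha^n\to\alpha$. Gluing $\pi[\alpha]$ to optimal couplings of $\alpha$ and $\alpha^n$ gives competitors for $\alpha^n$ which have first marginal $\sigma$ and converge to $\pi[\alpha]$. Hence $\limsup H(\alpha^n)\le H(\alpha)$. By lower semicontinuity, every limit point of the tight sequence $\pi[\alpha^n]$ is a minimiser for $\alpha$.
\end{proof}

\begin{defn}[Weak solution]
Let $I=[0,\tau]$ or $I=[0,\infty)$. A narrowly continuous curve $\alpha:I\to\Pt(\Y)$ is a \emph{weak solution} of \eqref{eq:PDE} if, for all $\varphi\in C_c^\infty(\R^3)$ and $t\in I$,
\begin{equation}\label{eq:weak}
\int\varphi\dd\alpha_t-\int\varphi\dd\alpha_0=\int_0^t\!\int_{\X\times\Y}J(y-x)\cdot\nabla\varphi(y)\dd\pi[\alpha_s](x,y)\dd s .
\end{equation}
\end{defn}

The inner integral is measurable in $s$, because the narrow and $W_2$ topologies on $\Pt(\Y)$ have the same Borel sets. As usual, one may equivalently use time-dependent test functions. Since $\partial_3\varphi$ does not occur in \eqref{eq:weak}, one may also cut off test functions in $y_3$. Hence, for $W_1$-continuous curves of measures with compact support in the interior of $\Y$, this is the notion of solution used in \cite{BELP}.

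\begin{lemma}[Derivative of the energy]\label{lem:chain}
Let $(Y_t)$ be a random Lipschitz curve in $\Y$, defined on a compact interval, whose third component is constant in time. Suppose that $|Y_t|+|\dot Y_t|\le Z$ for a random variable $Z$ with $\mathbb EZ^2<\infty$. If $\beta_t$ is the law of $Y_t$, then $H(\beta_t)$ is Lipschitz in $t$ and, for a.e.\ $t$,
\[
\frac{d}{dt}H(\beta_t)=\mathbb E\Big[a(Y_t)\big(Y_t-b[\beta_t](Y_t)\big)\cdot\dot Y_t\Big].
\]
\end{lemma}

\begin{proof}
Fix $t$. Choose $X$, conditionally independent of the curve $Y$ given $Y_t$, such that $(X,Y_t)$ has law $\pi[\beta_t]$. The law of $(X,Y_s)$ is a competitor for $\beta_s$, so
\[
H(\beta_s)-H(\beta_t)\le\mathbb E\big[c(X,Y_s)-c(X,Y_t)\big]\le C|s-t| .
\]
This gives the Lipschitz bound. For a.e.\ $t$, the function $s\mapsto H(\beta_s)$ is differentiable at $t$, and so is $Y$ almost surely. For such $t$ the middle expression is differentiable at $s=t$ by dominated convergence, with derivative $\mathbb E[a(Y_t)(Y_t-X)\cdot\dot Y_t]$. The first inequality is an equality at $s=t$, so the two derivatives agree. Conditioning on $Y$ replaces $X$ by $b[\beta_t](Y_t)$.
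\end{proof}

\begin{lemma}[Trajectories and conservation of energy]\label{lem:traj}
Let $\alpha$ be a weak solution. There is a random curve $Y$ such that $Y_t$ has law $\alpha_t$ for all $t$ and, almost surely, $\dot Y_t=\mathcal W[\alpha_t](Y_t)$ for a.e.\ $t$. Its third component is constant, and
\begin{equation}\label{eq:apriori}
|Y_t|\le|Y_s|+C|t-s|,\qquad|\dot Y_t|\le C(1+|Y_t|),
\end{equation}
where $C$ depends only on $\X$ and $\fc$. Moreover, $H(\alpha_t)$ is constant.
\end{lemma}

\begin{proof}
The superposition principle \cite[Theorem 3.4]{AC} states the following. A narrowly continuous curve of probability measures that solves the continuity equation with a Borel velocity $v$, where $\int_0^\tau\!\int|v_t|/(1+|y|)\dd\alpha_t\dd t<\infty$, consists of the laws of a random integral curve of $v$. It applies here because $b[\alpha_t]$ takes values in the convex hull of $\X$. The third row of $J$ is zero and $Y\cdot JY=0$, which gives the constancy of the third component and \eqref{eq:apriori}. Finally, the derivative in Lemma \ref{lem:chain} vanishes because $J$ is skew-symmetric.
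\end{proof}

\section{The dual problem}\label{sec:dual}

We first extend the optimality conditions of \cite[Theorem 3.4]{BELP} to compactly supported measures, using a variation argument due to Gangbo \cite{Gangbo}. We then use them to compare a discrete measure with nearby measures.

\begin{thm}[Optimality conditions]\label{thm:dual}
Let $\alpha\in\Pt(\Y)$ have compact support. There is $\psi\in C(\spt\alpha)$ such that the maximum
\[
p(x)=\max_{y\in\spt\alpha}\big(Q(x)\cdot\hat y+\psi(y)\big)
\]
is attained at a single point $T(x)$ for a.e.\ $x\in\X$, and $\pi[\alpha]=(\mathrm{id},T)_\#\big(G(p)\dd x\big)$. Moreover,
\begin{equation}\label{eq:pbound}
\min_\X p\le f'(1/|\X|)\le\max_\X p .
\end{equation}
\end{thm}

\begin{proof}
We maximise $\mathcal G(\psi)=\int\psi\dd\alpha-\int_\X f^*(p)\dd x$ over $C(\spt\alpha)$. Replacing $\psi$ by $y\mapsto\min_{x\in\X}(p(x)-Q(x)\cdot\hat y)$ does not decrease $\psi$ and does not change $p$. So there is an equi-Lipschitz maximising sequence. It is bounded, since $\mathcal G(\psi)\le\max\psi-|\X|f^*(\max\psi-C)$. By the Arzel\`a--Ascoli theorem there is a maximiser $\psi$.

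The function $p$ is convex in the variable $q=Q(x)$. Where it is differentiable, every maximising $y$ satisfies $\hat y=\nabla_qp$. Hence $T$ is well defined a.e. Differentiating $\mathcal G(\psi+\epsilon\chi)$ at $\epsilon=0$, by dominated convergence, gives $\int\chi\dd\alpha=\int\chi(T)G(p)\dd x$ for all continuous $\chi$. Thus $T_\#G(p)=\alpha$. In particular $\int G(p)=1$, which implies \eqref{eq:pbound}. Any plan $\pi$ with marginals $\rho$ and $\alpha$ satisfies
\[
-\int Q\cdot\hat y\dd\pi+\int f(\rho)\ge\int\psi\dd\alpha+\int\big(f(\rho)-p\rho\big)\ge\mathcal G(\psi),
\]
with equality for $(\mathrm{id},T)_\#G(p)$. By \eqref{eq:affine}, this plan is $\pi[\alpha]$.
\end{proof}

For $\alpha=\alpha^z$ we write $w^i=\psi(z^i)$ and
\[
\ell^i=Q\cdot\hat z^i+w^i,\qquad p=\max_i\ell^i,\qquad L^i=\{x\in\X:\ell^i=p\},\qquad\sigma^i=G(\ell^i)\one_{L^i}.
\]
The \emph{Laguerre cells} $L^i$ overlap in null sets. We have $\sigma=\sum_i\sigma^i=G(p)$ a.e., $\int\sigma^i=m^i$ and $m^i\bC^i(z)=\int x\,\sigma^i\dd x$.

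\begin{defn}[Clusters]
Let $z\in D^N$, and let $r\ge0$ be such that the closed balls $\overline B(z^i,r)$ are disjoint. An \emph{$r$-cluster around $z$} is a measure $\beta=\sum_i\beta^i$ on $\Y$, where $\beta^i\ge0$ has mass $m^i$ and is supported in $\overline B(z^i,r)$. We denote by $\rho^i$ the density of the first marginal of the restriction of $\pi[\beta]$ to $\X\times\spt\beta^i$, and we set
\[
W=\sum_i\int|y-z^i|\dd\beta^i,\qquad\Theta=\sum_i\|\rho^i-\sigma^i\|_{L^1(\X)} .
\]
\end{defn}

\begin{prop}[Stability of Laguerre cells]\label{prop:stab}
Fix the masses $m^i$ and a compact set $\mathcal Z\subset D^N$. There are $r_0,C>0$ such that the following hold for every $r$-cluster $\beta$ around a point $z\in\mathcal Z$ with $r\le r_0$.
\begin{enumerate}[(i)]
\item $\Theta\le Cr$.
\item If $\X$ is $c$-convex, then $\Theta\le CW$.
\item If each $\beta^i$ is supported in a horizontal plane and has barycentre $z^i$, then
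\[
W\le C\big(H(\alpha^z)-H(\beta)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The oscillation of $p$ is bounded uniformly for $z\in\mathcal Z$, so \eqref{eq:pbound} gives $p\le C$ and $\sigma\le C$.

(i) Let $\psi$ be the potential of $\beta$ given by Theorem \ref{thm:dual}, and put
\begin{equation}\label{eq:pi}
p^i=\max_{y\in\spt\beta^i}\big(Q\cdot\hat y+\psi(y)\big),\qquad\tilde p=\max_ip^i,\qquad u^i=p^i-\ell^i .
\end{equation}
Then $\rho^i=G(p^i)\one_{\{p^i=\tilde p\}}$ and $\rho:=\sum_i\rho^i=G(\tilde p)$ a.e. The oscillation of $u^i$ is at most $Cr$. Consider
\begin{align*}
\mathcal D&=\sum_i\int(p-\ell^i)\rho^i+\int\big(f(\rho)+f^*(p)-p\rho\big),\\
\tilde{\mathcal D}&=\sum_i\int(\tilde p-p^i)\sigma^i+\int\big(f(\sigma)+f^*(\tilde p)-\tilde p\sigma\big).
\end{align*}
All the integrands are nonnegative. We have $f(\rho)+f^*(\tilde p)=\sum_ip^i\rho^i$ and $f(\sigma)+f^*(p)=\sum_i\ell^i\sigma^i$. Since $\rho^i$ and $\sigma^i$ have equal mass, it follows that
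\begin{equation}\label{eq:Dupper}
\mathcal D\le\mathcal D+\tilde{\mathcal D}=\sum_i\int u^i(\rho^i-\sigma^i)\le Cr\Theta .
\end{equation}

We next show that $\Theta\le C\mathcal D^{1/2}$. For $\epsilon>0$, the set where $|\ell^i-\ell^j|\le\epsilon$ for some $i\ne j$ has measure at most $C\epsilon$, by \eqref{eq:slab}. At points of $L^i$ outside this set,
\[
(\sigma^i-\rho^i)_+\le(\sigma-\rho)_++\sum_{j\ne i}\rho^j\le(\sigma-\rho)_++\frac1\epsilon\sum_j(p-\ell^j)\rho^j .
\]
Therefore
\begin{equation}\label{eq:Theta}
\frac\Theta2=\sum_i\int_{L^i}(\sigma^i-\rho^i)_+\le C\epsilon+\frac{\mathcal D}\epsilon+\int(\sigma-\rho)_+ .
\end{equation}
Where $\rho<\sigma$ we have $p=f'(\sigma)$, and by homogeneity
\[
f(\rho)+f^*(p)-p\rho=f(\rho)-f(\sigma)-f'(\sigma)(\rho-\sigma)\ge C^{-1}\sigma^{\gamma-2}(\sigma-\rho)^2 .
\]
Also $\int_{\{\sigma>0\}}\sigma^{2-\gamma}\le C\sum_i\int_\X G'(\ell^i)\le C$, by \eqref{eq:slab} and the bound $\ell^i\le C$. The Cauchy--Schwarz inequality now gives $\int(\sigma-\rho)_+\le C\mathcal D^{1/2}$. Optimising over $\epsilon$ in \eqref{eq:Theta} yields $\Theta^2\le C\mathcal D$. Together with \eqref{eq:Dupper}, this proves (i).

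(ii) See Appendix \ref{app:A}.

(iii) Let $\Sigma^i$ be the covariance matrix of $x_h$ under $\sigma^i/m^i$. By \eqref{eq:slab} and the bound $\sigma^i\le C$, its eigenvalues are at least $1/C$. So there is $\epsilon>0$, independent of $z\in\mathcal Z$, such that $\chi^i(x)=\epsilon(\Sigma^i)^{-1}(x-\bC^i(z))_h$ satisfies $|\chi^i|\le1/2$ on $\X$. Let $n^i(y)=(y-z^i)_h/|y-z^i|$, with $n^i(z^i)=0$, and let $\bar n^i$ be its mean under $\beta^i/m^i$. The measure
\[
\pi=\sum_i\frac1{m^i}\Big(1+\chi^i(x)\cdot\big(n^i(y)-\bar n^i\big)\Big)\,\sigma^i\otimes\beta^i
\]
is nonnegative and has marginals $\sigma$ and $\beta$. For $y\in\spt\beta^i$,
\[
c(x,y)-c(x,z^i)=a(z^i)\big(\tfrac12|y-z^i|^2-(x-z^i)_h\cdot(y-z^i)_h\big).
\]
Moreover $\int(y-z^i)\dd\beta^i=0$ and $\int(x-z^i)_h\otimes\chi^i\,\sigma^i\dd x=\epsilon m^i\,\mathrm{Id}$. Using $\pi$ as a competitor for $\beta$, we obtain
\[
H(\beta)-H(\alpha^z)\le\sum_ia(z^i)\Big(\frac r2-\epsilon\Big)\int|y-z^i|\dd\beta^i .
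\]
It suffices to take $r_0\le\epsilon$.
\end{proof}

\section{Discrete solutions of the compressible SG equations}\label{sec:discrete}

In this section we prove Theorem \ref{thm:discrete}. Applying Proposition \ref{prop:stab}(i) with $\beta=\alpha^{\tilde z}$ gives the following.

\begin{lemma}[Regularity of $\bC$]\label{lem:Lip}
The centroid maps $\bC^i$ are locally Lipschitz on $D^N$.
\end{lemma}

The next proposition holds in both directions of time.

\begin{prop}[Atoms neither split nor merge]\label{prop:split}
Let $\alpha$ be a weak solution on $I$, and suppose that $\alpha_{t_0}=\alpha^{\overline z}$ for some $t_0\in I$ and $\overline z\in D^N$. Assume that either
\begin{enumerate}[(a)]
\item $\X$ is $c$-convex, or
\item there is $m_*>0$ such that every $\alpha_t$ consists of atoms of mass at least $m_*$.
\end{enumerate}
Then $\alpha_t=\alpha^{z(t)}$ for all $t\in I$ near $t_0$, where $z$ solves \eqref{eq:ODE} and $z(t_0)=\overline z$.
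\end{prop}

\begin{proof}
Take $Y$ from Lemma \ref{lem:traj}. Define $\beta^i_t(A)=\mathbb P(Y_t\in A,\ Y_{t_0}=\overline z^i)$, and let $z^i(t)$ be the barycentre of $\beta^i_t$. The measure $\beta^i_t$ has mass $m^i$ and lies in the horizontal plane through $\overline z^i$. By \eqref{eq:apriori}, for $t$ near $t_0$ it is supported within distance $C|t-t_0|$ of $\overline z^i$. For such $t$, the point $z(t)$ stays in a compact subset of $D^N$, and $\alpha_t$ is an $r$-cluster around $z(t)$ with $r\le r_0$.

We claim that $\Theta\le CW$ for this cluster. In case (a) this is Proposition \ref{prop:stab}(ii). In case (b) the smallest admissible $r$ is at most $W/m_*$, so it follows from Proposition \ref{prop:stab}(i).

Averaging the equation for $Y$ gives, for a.e.\ $t$ near $t_0$,
\begin{equation}\label{eq:bary}
\dot z^i=J\Big(z^i-\frac1{m^i}\int x\,\rho^i\dd x\Big)=J\big(z^i-\bC^i(z)\big)+O(\Theta).
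\end{equation}
Let $R(t)=H(\alpha^{z(t)})-H(\alpha_t)$. The second term is constant by Lemma \ref{lem:traj}. To the first we apply Lemma \ref{lem:chain}, with the random curve that equals $z^i$ with probability $m^i$. Using \eqref{eq:bary}, the skew-symmetry of $J$ and Proposition \ref{prop:stab}(iii), we find
\[
|\dot R|=\Big|\sum_im^ia(z^i)\big(z^i-\bC^i(z)\big)\cdot\dot z^i\Big|\le C\Theta\le CW\le CR .
\]
Since $R(t_0)=0$, Gr\"onwall's inequality gives $R=W=\Theta=0$ near $t_0$. Hence $\alpha_t=\alpha^{z(t)}$, and \eqref{eq:bary} reduces to \eqref{eq:ODE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
The heights $z^i_3$ are constant, so \eqref{eq:ODE} is an ODE on an open subset of $\R^{2N}$. By Lemma \ref{lem:Lip} it has a unique maximal solution $z\in C^{1,1}_{\mathrm{loc}}([0,t_0);D^N)$. Differentiating $\sum_im^i\varphi(z^i(t))$ shows that $\alpha^{z(t)}$ satisfies \eqref{eq:weak}.

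Suppose that $t_0<\infty$. Since $|\dot z^i|\le C(1+|z^i|)$, the limit $z(t_0^-)$ exists, and by maximality two of its components coincide. Thus $\alpha^{z(t)}$ extends to a weak solution on $[0,t_0]$ which has fewer than $N$ atoms at time $t_0$. By case (b) of Proposition \ref{prop:split}, it has fewer than $N$ atoms shortly before $t_0$. This contradiction proves (i).

Let $\X$ be $c$-convex, and let $\alpha$ be any weak solution on $I$ with $\alpha_0=\alpha^{\overline z}$. The set $\{t\in I:\alpha_t=\alpha^{z(t)}\}$ is closed and contains $0$. It is open in $I$ by case (a) of Proposition \ref{prop:split} and uniqueness for \eqref{eq:ODE}. This proves (ii).
\end{proof}

\section{Existence and generic uniqueness of weak solutions}\label{sec:exist}

\begin{lemma}[Compactness]\label{lem:compact}
Let $\alpha^n$ be weak solutions on $[0,\infty)$ with $\alpha^n_0\to\overline\alpha$ in $W_2$. Then a subsequence converges in the sense of \eqref{eq:conv} to a weak solution with initial measure $\overline\alpha$.
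\end{lemma}

\begin{proof}
The measures $\alpha^n_0$ have uniformly integrable second moments. By \eqref{eq:apriori}, so do the measures $\alpha^n_t$ with $n\ge1$ and $t\le\tau$, which therefore lie in a compact subset of $\Pt(\Y)$. Again by \eqref{eq:apriori}, the curves $\alpha^n$ are equi-Lipschitz on $[0,\tau]$. The Arzel\`a--Ascoli theorem and a diagonal argument give \eqref{eq:conv}. The integrand in \eqref{eq:weak} is bounded and continuous, so Lemma \ref{lem:min} and dominated convergence allow us to pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Discrete measures are dense in $\Pt(\Y)$, so (i) follows from Theorem \ref{thm:discrete}(i) and Lemma \ref{lem:compact}. Part (ii) follows from Lemma \ref{lem:traj}.

By (i) and concatenation, every weak solution extends to $[0,\infty)$. For $k\ge1$, let $\mathcal F_k$ be the set of $\overline\alpha\in\Pt(\Y')$ that admit two weak solutions $\alpha$ and $\beta$ with
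\[
\max_{t\le k}W_2(\alpha_t,\beta_t)\ge1/k .
\]
By Lemma \ref{lem:compact}, $\mathcal F_k$ is closed. The set of data with a unique solution is the complement of $\bigcup_k\mathcal F_k$, hence a $G_\delta$ set. It contains all discrete measures on $\Y'$ by Theorem \ref{thm:discrete}(ii), so it is dense. For such data all subsequential limits in (i) coincide, and the whole sequence converges.
\end{proof}

\section{An explicit example of non-uniqueness}\label{sec:example}

In this section we prove Theorem \ref{thm:non}. We take $\phi=gx_3$, label particles by subscripts, and measure time in units of $1/\fc$.

\subsection{The steady state}
Put $s=-Q_3(x)$. The coordinates $(x_1,x_2,s)$ have constant Jacobian. The fluid domain is the wedge
\[
\X=\{x:\ |x_1|\le s\le h,\ |x_2|\le1\},
\]
where $h\in(0,1]$ is fixed below. Since $Q(\X)$ is a triangular prism, $\X$ has the properties stated in Theorem \ref{thm:non}. With $\vartheta=(1/\delta-1)/2$ and a small $\varepsilon>0$, define
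\[
\theta_k=\frac1{1+\vartheta2^{-k}},\quad a_k=\frac{\fc^2}{\theta_k}\quad(k\ge0),\qquad m_k=\varepsilon^{k!}\quad(k\ge1),\qquad m_0=1-\sum_{k\ge1}m_k .
\]
For $k\ge1$ we have $a_{k-1}-a_k=\fc^2\vartheta2^{-k}$, $m_{k+1}=m_k^{k+1}$ and $\sum_{j\ge k}m_j\le2m_k$.

The rotation $x_h\mapsto-x_h$, $y_h\mapsto-y_h$ preserves $\X$ and $c$. If $\alpha$ is supported on the vertical axis, then $\pi[\alpha]$ is invariant under this rotation, by uniqueness. So $b[\alpha]_h=0$ and $\mathcal W[\alpha]=0$ $\alpha$-a.e. Hence every measure on the axis is a steady weak solution. This applies in particular to $\overline\alpha=\sum_km_k\delta_{(0,0,\theta_k)}$.

We shall perturb the truncations of $\overline\alpha$. Keep the particles $k=0,\dots,N$, and add the discarded mass to $m_0$ without changing notation. Let $z_k=(\xi_k,\eta_k)\in\R^2$ be the horizontal position of particle $k$, and let $(A_k,B_k)$ be the horizontal part of the centroid of its cell $L_k$. Then \eqref{eq:ODE} reads
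\begin{equation}\label{eq:sys}
\dot\xi_k=B_k-\eta_k,\qquad\dot\eta_k=\xi_k-A_k ,
\end{equation}
and $\ell_k=a_k(s+x_h\cdot z_k)+w_k$.

We only consider configurations with $|z_k|\le1$ for all $k$. Then each $\ell_k$, and hence $p$, has oscillation at most $C_0$ on $\X$, with $C_0$ independent of $h$. Fix $h$ so small that $f'(1/|\X|)\ge2C_0+1$. Each $\ell_k$ equals $p$ somewhere, so \eqref{eq:pbound} gives $1\le\ell_k\le C$ on $\X$. Therefore, on $\X$,
\begin{equation}\label{eq:Gk}
G_k:=G(\ell_k)\asymp1,\qquad G_k=\overline G_k(s)+O(|z_k|),\qquad\overline G_k(s):=G(a_ks+w_k)\asymp1 .
\end{equation}
Here and below, constants do not depend on $\varepsilon$, on $N$, on the particle indices or on the configuration.

\subsection{The geometry of the cells}
Set $K_0=\X$. For $k\ge1$ there is $d_k\in\R$ such that
\[
K_k:=\{x\in\X:\ell_k\ge\ell_{k-1}\}=\{x\in\X:s\le d_k+\nu_k\cdot x_h\},\qquad\nu_k=\frac{a_kz_k-a_{k-1}z_{k-1}}{a_{k-1}-a_k}.
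\]
The next lemma shows that the centroid of such a cap is very sensitive to a tilt along the ridge $\{s=0\}$, and insensitive to a tilt across it. Write $S(u)=\max(-1,\min(u,1))$.

\begin{lemma}[Caps]\label{lem:cap}
Let $K=\{x\in\X:s\le d+\nu'x_1+\nu''x_2\}$, where $\nu=(\nu',\nu'')$ satisfies $|\nu|\le1/2$.
\begin{enumerate}[(a)]
\item If $K$ contains a point with $s\ge s_0>0$, then $|K\cap\{s\le s_0\}|\ge s_0^3/C$.
\end{enumerate}
Suppose in addition that $|K|\asymp m$, where $m$ is sufficiently small.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item On $K$ we have $|x_1|\le s\le Cm^{1/3}$. There is $c_0>0$ such that $|\nu|\le c_0m^{1/2}$ implies $K\supset\X\cap\{s\le c_0m^{1/2}\}$.
\item If $\overline G=\overline G(s)\asymp1$, then
\[
\Big|\int_Kx_1\overline G\Big|\le Cm^{4/3}|\nu'|,\qquad\int_Kx_2\overline G\asymp m\,S\big(\nu''/m^{1/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
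Let $\zeta(x_2)=(d+\nu''x_2)_+$ for $|x_2|\le1$, and let $\Delta=\{(x_1,s):|x_1|\le s\le1+\nu'x_1\}$. Up to a null set, the section of $K$ at $x_2$ is $\zeta(x_2)\Delta\cap\{s\le h\}$. The triangle $\Delta$ contains $\{|x_1|\le s\le2/3\}$ and lies in $\{s\le2\}$.

In (a) we have $\max\zeta\ge s_0/2$, so $\zeta\ge s_0/4$ on an interval of length $s_0/2$. The corresponding sections contain $\{|x_1|\le s\le s_0/6\}$. This proves (a), and the first part of (b) follows. In particular, for small $m$ the constraint $s\le h$ is inactive, $\zeta\le Cm^{1/3}$, and $m\asymp\int_{-1}^1\zeta^2$. Hence $\max\zeta\ge m^{1/2}/C$. Since $\min\zeta\ge\max\zeta-2|\nu|$, the rest of (b) follows.

The triangle $\zeta\Delta$ differs from the symmetric triangle $\{|x_1|\le s\le\zeta\}$ by a set of area at most $C|\nu'|\zeta^2$, on which $|x_1|\le Cm^{1/3}$. This gives the first estimate in (c). For the second we may assume that $\nu''\ge0$. The triangles $\zeta\Delta$ increase with $\zeta$, so pairing the sections at $x_2$ and $-x_2$ gives
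\[
\int_Kx_2\overline G\asymp\int_0^1x_2\big(\zeta(x_2)^2-\zeta(-x_2)^2\big)\dd x_2 .
\]
If $d\ge\nu''$, then $m\asymp d^2$ and $\nu''\le Cm^{1/2}$, and the last integral equals $\frac43d\nu''\asymp m^{1/2}\nu''$. If $d<\nu''$, then $m^{1/2}\le C\nu''$, and $\zeta(-x_2)\le\zeta(x_2)/3$ for $x_2\ge1/2$. As $\zeta$ is nondecreasing, the integral is then comparable to $\int_{-1}^1\zeta^2\asymp m$. Both cases agree with (c).
\end{proof}

Put $r_n=\max_{k<n}|z_k|$. We shall work under the condition
\begin{equation}\tag{$*_n$}
r_n\le m_n^{3/4}\qquad\text{and}\qquad|z_n|\le4^{-n}.
\end{equation}
It places no restriction on the particles with $k>n$. From now on $n_0\le n\le N$, where $n_0$ is large and independent of $N$. We increase $n_0$ finitely many times.

\begin{lemma}[Nesting]\label{lem:nest}
If $\varepsilon$ is small enough, then $(*_n)$ implies that, for $1\le k\le n$,
\[
|\nu_k|\le\tfrac12,\qquad|K_k|\asymp m_k,\qquad K_k=\{x\in\X:\ell_k\ge\ell_j\ \forall j<k\}\subset K_{k-1}.
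\]
\end{lemma}

\begin{proof}
We have $|\nu_n|\le C2^{-n}\le1/2$, and $|\nu_k|\le C2^nm_n^{3/4}\le c_0m_k^{1/2}$ for $k<n$. Let $P_k=\{x\in\X:\ell_k\ge\ell_j\ \forall j<k\}$. Since $L_k\subset P_k\subset\bigcup_{j\ge k}L_j$, \eqref{eq:Gk} gives $|P_k|\asymp m_k$.

Clearly $K_1=P_1$. Suppose that $2\le k\le n$ and $K_{k-1}=P_{k-1}$. By Lemma \ref{lem:cap}(b), $K_{k-1}$ contains $\X\cap\{s\le s_0\}$, where $s_0=c_0m_{k-1}^{1/2}$. If $K_k$ contained a point with $s\ge s_0$, then Lemma \ref{lem:cap}(a) would give
\[
m_{k-1}^{3/2}/C\le|K_k\cap K_{k-1}|\le|P_k|\le Cm_{k-1}^2 ,
\]
which is false for small $\varepsilon$. Hence $K_k\subset K_{k-1}=P_{k-1}$, and so $K_k=P_k$.
\end{proof}

We now fix $\varepsilon$. The symbol $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, uniformly in $N$ and in the configuration. Introduce the rates, mass ratios and rescaled coordinates
\[
\lambda_n=2^{n/2}m_n^{-1/4},\qquad\mu_n=m_{n+1}/m_n=m_n^n,\qquad u_n=\lambda_n^2\eta_n,\qquad v_n=\lambda_n\xi_n .
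\]
A prime on $u_n$ or $v_n$ denotes the derivative with respect to $\tau=\lambda_nt$.

\begin{lemma}[Equations of motion]\label{lem:eq}
There is $M\ge1$ such that, whenever $(*_n)$ holds, a solution of \eqref{eq:sys} satisfies
\begin{gather}
|\dot z_k|\le m_{n-1}^{-2}\big(r_n+m_n^{1/2}|z_n|+m_{n+1}\big)\qquad(k<n),\label{eq:E1}\\
u_n'=v_n+e_1,\qquad v_n'=\omega S(u_n)+\mu_n\beta_n+e_2,\label{eq:E2}
\end{gather}
where $1/M\le\omega\le M$, $|\beta_n|\le M$ and
\begin{equation}\label{eq:err}
|e_1|+|e_2|\le C\big(|z_n|+\lambda_n^2r_n\big)+o(1)\mu_n=o(1).
\end{equation}
If moreover $n<N$, $(*_{n+1})$ holds and $\pm u_{n+1}\ge1$, then $\mp\beta_n\ge1/M$.
\end{lemma}

\begin{proof}
Let $k<n$. By Lemma \ref{lem:nest}, the set where $\ell_k$ is the largest of $\ell_0,\dots,\ell_n$ is $K_k\setminus K_{k+1}$, up to a null set. The cells $L_j$ with $j>n$ have total volume $O(m_{n+1})$. Thus
\[
m_k(A_k,B_k)=\int_{K_k}x_hG_k-\int_{K_{k+1}}x_hG_k+O(m_{n+1}).
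\]
By \eqref{eq:Gk} and Lemma \ref{lem:cap}(c), for $1\le i\le n$ we have
\[
\Big|\int_{K_i}x_hG_k\Big|\le C\big(m_i^{1/2}|\nu_i|+r_n\big)\le C2^n\big(r_n+m_n^{1/2}|z_n|\big).
\]
For $i=0$ the integral is $O(r_n)$ by symmetry. Since $m_k\ge m_{n-1}$ and $2^nm_{n-1}=o(1)$, \eqref{eq:E1} follows.

The second component of $\nu_n/m_n^{1/2}$ equals $a_nu_n/(\fc^2\vartheta)+O(\lambda_n^2r_n)$, and $S$ is Lipschitz. So \eqref{eq:Gk} and Lemma \ref{lem:cap} give, for $j\in\{n-1,n\}$,
\begin{align}
\frac1{m_n}\Big|\int_{K_n}x_1G_j\Big|&\le C2^nm_n^{1/3}\big(|z_n|+r_n\big),\label{eq:M1}\\
\frac1{m_n}\int_{K_n}x_2G_j&=\omega S(u_n)+O\big(|z_n|+\lambda_n^2r_n\big),\qquad\omega\asymp1 .\label{eq:M2}
\end{align}
Now $L_n\subset K_n$ and $|K_n\setminus L_n|\le Cm_{n+1}$. Define
\[
\beta_n=-\frac1{m_{n+1}}\int_{K_n\setminus L_n}x_2G_n=O(1).
\]
Then $B_n=m_n^{-1}\int_{K_n}x_2G_n+\mu_n\beta_n$. Since $v_n'=B_n-\eta_n$, \eqref{eq:M2} gives the equation for $v_n$. Next, $u_n'=v_n-\lambda_nA_n$. By \eqref{eq:M1} and the bound $|x_1|\le Cm_n^{1/3}$ on $K_n$,
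\[
\lambda_n|A_n|\le C2^n\lambda_nm_n^{1/3}\big(|z_n|+r_n+\mu_n\big),\qquad2^n\lambda_nm_n^{1/3}=2^{3n/2}m_n^{1/12}=o(1).
\]
As $\lambda_n^2r_n\le2^nm_n^{1/4}=o(1)$, we have proved \eqref{eq:E2} and \eqref{eq:err}.

If $(*_{n+1})$ holds, then $K_n\setminus L_n$ differs from $K_{n+1}$ by a set of volume $O(m_{n+2})$. Applying \eqref{eq:M2} at level $n+1$ with $j=n$ gives $\beta_n=-\tilde\omega S(u_{n+1})+o(1)$, where $\tilde\omega\asymp1$. This proves the last claim.
\end{proof}

\subsection{The cascade}
By \eqref{eq:E2}, particle $n$ sits at a saddle point and is forced by particle $n+1$. The following lemma, proved in Appendix \ref{app:B}, shows that a push of fixed duration decides the direction in which it leaves, whatever the forcing does afterwards.

\begin{lemma}[Escape from a saddle]\label{lem:saddle}
For every $M\ge1$ there are $\epsilon_0,c_1\in(0,1)$ and $\tau_1\ge1$ with the following property. Let $0<\mu\le\epsilon_0$, and let $(u,v)$ be Lipschitz on $[0,\tau_1\log(1/\mu)]$ with $u(0)=v(0)=0$. Put $U(\tau)=\max_{[0,\tau]}(|u|+|v|)$. Suppose that, at a.e.\ $\tau$ with $U(\tau)\le1$,
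\begin{gather*}
u'=v+e_1,\qquad v'=\omega u+\mu\beta+e_2,\\
1/M\le\omega\le M,\qquad|\beta|\le M,\qquad|e_1|+|e_2|\le\epsilon_0(U+\mu),
\end{gather*}
with measurable coefficients, and that $\beta\ge1/M$ on $[\epsilon_0,\tau_1]$. Then there is $\tau_*\le\tau_1\log(1/\mu)$ with $u(\tau_*)\ge c_1$ and $v(\tau_*)\ge c_1$.
\end{lemma}

Fix these constants for the $M$ of Lemma \ref{lem:eq}, and put $t_n=m_n^{1/5}$. Since $m_n=\varepsilon^{n!}$, for $n\ge n_0$ we have
\begin{equation}\label{eq:times}
\lambda_n^{-1}\big(\tau_1\log(1/\mu_n)+2/c_1\big)\le t_n\le m_{n-1}^2,\qquad\lambda_nt_{n+1}\le\epsilon_0,\qquad\mu_n\le\epsilon_0 .
\end{equation}

\begin{prop}[Propagation to large scales]\label{prop:cascade}
Let $N>n_0$, and consider the solution of \eqref{eq:sys} with
\[
z_k(0)=0\quad(k<N),\qquad z_N(0)=(\lambda_N^{-1},\lambda_N^{-2}).
\]
Then, for $n_0<n\le N$,
\begin{equation}\label{eq:claim}
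(-1)^{N-n}u_n(t)\ge1\qquad\text{for all }t\in[t_n,\tau_1/\lambda_{n-1}].
\end{equation}
\end{prop}

\begin{proof}
On a time interval independent of $N$ we have $|z_k|\le1$ and $|\dot z_k|\le C$ for all $k$. For large $n_0$ this interval contains all the times considered below.

\emph{Step 1: upper bounds.} Let $n_0\le n<N$, and put $U_n(t)=\max_{[0,t]}(|u_n|+|v_n|)$, so that $|z_n|\le U_n/\lambda_n$. Let $I_n$ be the interval of times $t\le m_{n-1}^2$ with $U_n(t)\le1$. We have $r_n(0)=U_n(0)=0$. For as long as $t\in I_n$ and $(*_n)$ has held, \eqref{eq:E1} and Gr\"onwall's inequality give
\begin{equation}\label{eq:rn}
r_n\le2\big(m_n^{1/2}U_n/\lambda_n+m_{n+1}\big)\le2\big(2^{-n/2}m_n^{3/4}+m_{n+1}\big)<m_n^{3/4} .
\end{equation}
Also $|z_n|\le1/\lambda_n<4^{-n}$ on $I_n$. By continuity, $(*_n)$ and \eqref{eq:rn} hold on all of $I_n$. Insert the first inequality of \eqref{eq:rn} into \eqref{eq:err}. Since $\lambda_nm_n^{1/2}=o(1)$, we obtain
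\begin{equation}\label{eq:err2}
|e_1|+|e_2|\le o(1)(U_n+\mu_n)\le\epsilon_0(U_n+\mu_n)\qquad\text{on }I_n .
\end{equation}
On $I_n$ we have $S(u_n)=u_n$, so \eqref{eq:E2} and Gr\"onwall's inequality give $U_n(t)\le\mu_ne^{(M+1)\lambda_nt}$. Therefore $[0,\tau_1/\lambda_n]\subset I_n$, and on this smaller interval
\[
r_{n+1}\le C\mu_n=Cm_{n+1}^{n/(n+1)}\le m_{n+1}^{3/4},\qquad|z_{n+1}|\le|z_{n+1}(0)|+Ct\le C/\lambda_n\le4^{-n-1}.
\]
In other words, $(*_{n+1})$ holds on $[0,\tau_1/\lambda_n]$.

\emph{Step 2: persistence.} Let $n_0<n\le N$. By Step 1, $(*_n)$ holds on $[0,\tau_1/\lambda_{n-1}]$. On this interval Lemma \ref{lem:eq} gives
\[
u_n'=v_n+o(1),\qquad v_n'=\omega S(u_n)+o(1).
\]
In the quadrant $\{u_n\ge c_1,\ v_n\ge c_1\}$ we thus have $u_n'\ge c_1/2$ and $v_n'\ge c_1/(2M)$. So once the solution enters this quadrant it stays there until time $\tau_1/\lambda_{n-1}$, and $u_n\ge1$ from at most $2/(c_1\lambda_n)$ after entry. The same holds for $(-u_n,-v_n)$.

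\emph{Step 3: downward induction.} Since $u_N(0)=v_N(0)=1$, Step 2 gives \eqref{eq:claim} for $n=N$. Let $n_0<n<N$, and suppose that \eqref{eq:claim} holds for $n+1$. By Step 1, the last part of Lemma \ref{lem:eq} and \eqref{eq:times},
\[
(-1)^{N-n}\beta_n\ge1/M\qquad\text{when }\lambda_nt\in[\epsilon_0,\tau_1].
\]
By \eqref{eq:times} and \eqref{eq:err2}, Lemma \ref{lem:saddle} applies to $(-1)^{N-n}(u_n,v_n)$, as a function of $\tau=\lambda_nt$, with $\mu=\mu_n$. This pair therefore enters the quadrant of Step 2 by time $\lambda_n^{-1}\tau_1\log(1/\mu_n)$. Step 2 and \eqref{eq:times} now give \eqref{eq:claim} for $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We have seen that $\overline\alpha$ is a steady solution. It is the limit of its unperturbed truncations, which are steady too.

Let $\alpha^N$ be the global discrete solution with the data of Proposition \ref{prop:cascade}. Then $\alpha^N_0\to\overline\alpha$ in $W_2$. By Lemma \ref{lem:compact}, a subsequence converges to a weak solution $\alpha$ with $\alpha_0=\overline\alpha$. Fix $n>n_0$. The interval in \eqref{eq:claim} is nonempty by \eqref{eq:times}. So for every $N\ge n$ the measure $\alpha^N_{t_n}$ gives mass at least $m_n$ to the closed set $\{|y_2|\ge\lambda_n^{-2}\}$. The same is then true of $\alpha_{t_n}$, whereas $\overline\alpha$ gives this set no mass. Thus $\alpha_{t_n}\ne\overline\alpha$, and $t_n\downarrow0$.

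The delayed curves $t\mapsto\alpha_{(t-t')_+}$ satisfy \eqref{eq:weak}. They are distinct, because $t'$ is the infimum of the times at which the curve differs from $\overline\alpha$. By Lemma \ref{lem:traj} they conserve energy and have compact support in $\R^2\times[\theta_0,1]\subset\R^2\times(\delta,1/\delta)$.
\end{proof}

\subsection{The incompressible equations}
Let $\X\subset\R^3$ be convex with $|\X|=1$, and let $\fc=1$. Weak solutions of the incompressible SG equations \cite{Loeper,BEPW} are defined by \eqref{eq:weak}, where now $\Y=\R^3$ and $\pi[\alpha]$ is the optimal plan, for the quadratic cost, from Lebesgue measure on $\X$ to $\alpha$.

\begin{cor}[Non-uniqueness for the incompressible SG equations]\label{cor:inc}
Let $\X=\{|x_1|\le-x_3\le2^{-1/2},\ |x_2|\le1\}$. There is a compactly supported steady state of the incompressible SG equations on $\X$ which is the initial measure of a continuum of weak solutions.
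\end{cor}

\begin{proof}
Put $s=-x_3$ and $a_k=1+2^{-k}$, and place particle $k$ at height $-a_k$. The heights are distinct, so by \cite{BEPW} the system \eqref{eq:sys} has a global solution, which defines a weak solution. The Laguerre cells are generated by $\ell_k=a_ks+x_h\cdot z_k+w_k$. Hence the sets $K_k$ have the same form as before, with $\nu_k=2^k(z_k-z_{k-1})$, and we may take $G_k=\overline G_k=1$ in place of \eqref{eq:Gk}. The second component of $\nu_n/m_n^{1/2}$ is now $u_n+O(\lambda_n^2r_n)$. With these substitutions, the symmetry argument and the proofs of Lemmas \ref{lem:cap}--\ref{lem:eq} and Proposition \ref{prop:cascade} are unchanged. So is the proof of Lemma \ref{lem:compact}, since the optimal plan depends continuously on $\alpha$. We conclude as in the proof of Theorem \ref{thm:non}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:stab}(ii)}\label{app:A}

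We work in the variable $q=Q(x)$ on the convex set $\Omega=Q(\X)$. Integrals are taken with respect to $\mathrm dx=\mathcal J(q)\dd q$, where $\mathcal J\asymp1$ is Lipschitz on $\Omega$. The functions $\ell^i$ are affine in $q$. The functions $u^i$ in \eqref{eq:pi} are convex and $Cr$-Lipschitz. Put $b^i=\min_\Omega u^i$ and $v^i=u^i-b^i$. By convexity,
\begin{equation}\label{eq:vi}
0\le v^i\le\operatorname{diam}(\Omega)\,|\nabla v^i|\le Cr\qquad\text{a.e.\ in }\Omega .
\end{equation}
Let $T$ be the optimal map for $\beta$. Then $\nabla v^i=\hat T-\hat z^i$ holds $\rho^i$-a.e., and $T_\#\rho^i=\beta^i$. Hence
\begin{equation}\label{eq:I}
\mathcal I:=\sum_i\int|\nabla v^i|\,\sigma^i\le C(W+r\Theta),\qquad\text{and also}\qquad\mathcal I\le Cr .
\end{equation}
It suffices to prove that $\Theta\le C\mathcal I$, since the term $r\Theta$ can then be absorbed if $r_0$ is small. By \eqref{eq:slab} and the bound $\sigma^i\le C$, there is $\epsilon>0$, independent of $z\in\mathcal Z$, such that each set
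\[
\Omega^i=\{q\in\Omega:\ \ell^i\ge\epsilon,\ \ \ell^i-\ell^j\ge\epsilon\ \ \forall j\ne i\}
\]
has measure at least $1/C$.

\emph{Step 1: enlarging a cell.} For a Lipschitz function $v\ge0$ on $\Omega$, let
\[
\Lambda^i[v]=G(\ell^i+v)\one_{\{\ell^i+v\ge\ell^j\ \forall j\}}\ge\sigma^i .
\]
We claim that if $\|v\|_\infty+\operatorname{Lip}(v)$ is sufficiently small, then
\begin{equation}\label{eq:enlarge}
\int\big(\Lambda^i[v]-\sigma^i\big)\le C\int\big(v+|\nabla v|\big)\sigma^i .
\end{equation}
Choose $q_0\in\Omega^i$, and set $\theta=v/\epsilon$ and $\Psi(q)=(1-\theta(q))q+\theta(q)q_0$. By convexity, $\Psi$ maps $\Omega$ into itself. It is injective, because $\Psi-\mathrm{id}$ has small Lipschitz constant. If $l$ is one of the affine functions $\ell^i$ and $\ell^i-\ell^j$, $j\ne i$, then
\[
l\circ\Psi\ge(1-\theta)l+v\ge(1-\theta)(l+v).
\]
Therefore $\sigma^i\circ\Psi\ge(1-\theta)^{1/(\gamma-1)}\Lambda^i[v]$. In addition, $(\mathcal J\circ\Psi)\det D\Psi\ge\big(1-C(v+|\nabla v|)\big)\mathcal J$. The area formula gives
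\[
m^i\ge\int_{\Psi(\Omega)}\sigma^i\ge\int\big(1-C(v+|\nabla v|)\big)\Lambda^i[v].
\]
Thus $\int(\Lambda^i[v]-\sigma^i)\le C\int(v+|\nabla v|)\Lambda^i[v]$. On the right we write $\Lambda^i[v]=\sigma^i+(\Lambda^i[v]-\sigma^i)$ and absorb the second term. This proves \eqref{eq:enlarge}.

\emph{Step 2: the constants $b^i$.} Choose $i$ with $b^i=\min_jb^j$, and suppose that $b^i<0$. Where $\rho^i>0$ we have $\ell^i+v^i+b^i=p^i\ge p^j\ge\ell^j+b^i$ for all $j$. So $\rho^i\le\Lambda^i[v^i]$. On $\Omega^i$ we have $\epsilon\le\ell^i+v^i\le C$, and hence
\[
\Lambda^i[v^i]-\rho^i\ge G(\ell^i+v^i)-G(\ell^i+v^i-|b^i|)\ge C^{-1}\min(|b^i|,1).
\]
Since $\int\rho^i=\int\sigma^i$, \eqref{eq:vi} and \eqref{eq:enlarge} give $\min(|b^i|,1)\le C\mathcal I$. As $\mathcal I\le Cr_0$ is small, we conclude that $b^j\ge-C\mathcal I$ for all $j$.

Next, $\tilde p\ge\ell^j+b^j$ for each $j$, and $\int G(\tilde p)=\int G(p)=1$. Hence
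\[
\sum_j\int_{L^j}\big(G(\ell^j+b^j)-G(\ell^j)\big)\le0 .
\]
A term with $b^j<0$ is at least $-C|b^j|\ge-C\mathcal I$, because $\int G'(\ell^j-t)\le C$ for all $t\ge0$ by \eqref{eq:slab}. A term with $b^j\ge0$ is at least $C^{-1}\min(b^j,1)$, as one sees by integrating over $\Omega^j$. Therefore $b_*:=\max_j|b^j|\le C\mathcal I$.

\emph{Step 3: conclusion.} Both $\rho^i$ and $\sigma^i$ are bounded above by $\Lambda^i[v^i+2b_*]$. By \eqref{eq:vi} and \eqref{eq:enlarge},
\[
\Theta=2\sum_i\int(\rho^i-\sigma^i)_+\le2\sum_i\int\big(\Lambda^i[v^i+2b_*]-\sigma^i\big)\le C\mathcal I .
\]
In view of \eqref{eq:I}, the proof is complete. \qed

\section{Proof of Lemma \ref{lem:saddle}}\label{app:B}

Use the norm $|u|+|v|$ on $\R^2$. Put $E=e^{M+1}$, $\tau_1=8M^3e^M$ and $c_1=1/(18ME^2)$. The number $\epsilon_0\le e^{-4}$ will be small in terms of $M$. While $U\le1$ we have $(U+\mu)'\le(M+1)(U+\mu)$, so $U+\mu$ grows by a factor of at most $E$ per unit time.

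Consider the homogeneous system $u'=v$, $v'=\omega u$. Its propagator over an interval of length $t$ has norm at most $e^{Mt}$. Solutions with nonnegative data have nondecreasing components. Consequently the propagator is bounded below, entry by entry, by
\begin{equation}\label{eq:prop}
\begin{pmatrix}1&t\\t/M&1\end{pmatrix}.
\end{equation}
Write $R=u+v$, and call a time $\tau$ \emph{good} if
\[
u(\tau)\ge0,\qquad v(\tau)\ge0,\qquad R(\tau)\ge\mu\tau_1/M,\qquad U(\tau)\le2R(\tau).
\]

\emph{Step 1: $\tau_1$ is good.} On $[0,\tau_1]$ we have $U+\mu\le\mu E^{\tau_1}\le1/(3E)$, if $\epsilon_0$ is small. Let $(u^0,v^0)$ solve the system with zero data, with $e_1=e_2=0$, and with $\beta$ replaced by $\max(\beta,1/M)$. Its components are nondecreasing, and both are at least $\mu\tau_1/M$ at time $\tau_1$. We have changed $\beta$ only on $[0,\epsilon_0]$. So by Duhamel's formula, on $[0,\tau_1]$,
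\[
|u-u^0|+|v-v^0|\le C(M)\epsilon_0\mu\le\mu\tau_1/(2M).
\]
This gives the first three conditions at $\tau_1$. It also gives $U(\tau_1)\le R(\tau_1)+\mu\tau_1/M\le2R(\tau_1)$.

\emph{Step 2: iteration.} Suppose that $\tau$ is good, that $\tau+1\le\tau_1\log(1/\mu)$, and that $R_0:=R(\tau)\le1/(3E)$. Then $\mu\le MR_0/\tau_1\le R_0$, so $U+\mu\le3ER_0\le1$ on $[\tau,\tau+1]$. On this interval $(u,v)$ differs from the homogeneous solution with the same value at $\tau$ by at most
\[
e^M\big(M\mu+3E\epsilon_0R_0\big)\le e^M\big(M^2/\tau_1+3E\epsilon_0\big)R_0\le R_0/(4M).
\]
By \eqref{eq:prop}, at time $\tau+1$ we therefore have
\[
u,v\ge\frac{R_0}{2M},\qquad\Big(1+\frac1{2M}\Big)R_0\le R\le3ER_0,\qquad U\le\max\Big(2R_0,\ R+\frac{R_0}{2M}\Big)\le2R .
\]
In particular, $\tau+1$ is good.

\emph{Step 3: conclusion.} Start at $\tau_1$ and repeat Step 2 until $R$ exceeds $1/(3E)$. Since $R(\tau_1)\ge\mu$, this takes at most $1+4M\log(1/\mu)$ steps. All of them are allowed, because
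\[
\tau_1+1+4M\log(1/\mu)\le\tau_1\log(1/\mu).
\]
In the last step $R_0\ge1/(9E^2)$, so at its end $u,v\ge c_1$. \qed

\end{document}
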